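\documentclass{amsart}
\usepackage{amssymb}

\title{Alcoved Polytopes and Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\MV{\mathrm{MV}}
\def\vol{\mathrm{vol}}
\def\des{\mathrm{des}}
\def\ind{\mathrm{in}}
\def\outd{\mathrm{out}}
\def\OO{\mathcal{O}}
\def\FF{\mathcal{F}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bk{\mathbf{k}}

\begin{document}

\begin{abstract}
We express the $h^*$-vector of the alcoved polytope spanned by two alcoves
of type $A$ in terms of mixed volumes, and deduce that it is ultra
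log-concave.  This proves the log-concave form of the Neggers--Stanley
conjecture for naturally labelled posets of dimension two, and its analogue
for lower intervals in the weak order of the affine symmetric group.  We
also prove log-concavity for every polytope of unit flows on an acyclic
graph, and for every labelling of a strongly planar poset.
\end{abstract}

\maketitle

\section{Introduction}
The hyperplanes $x_i-x_j=k$, for $k\in\Z$, cut $\R^n/\R(1,\dots,1)$ into
unimodular simplices called \emph{alcoves}.  Convex unions of finitely many
closed alcoves are the \emph{alcoved polytopes} of Lam and
Postnikov~\cite{LP1,LP2}.  The normalized volume of such a polytope is its
number of alcoves, and its Ehrhart $h^*$-polynomial counts the alcoves by
descents.  This paper concerns the shape of that polynomial.  Our main
object is the \emph{hull} of two alcoves, the smallest alcoved polytope
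containing both.  Hulls correspond to intervals in the weak order of the
affine symmetric group.

For the order polytope of a poset $P$, the $h^*$-polynomial is the descent
polynomial $W_P(z)$ of the linear extensions of $P$.  Neggers~\cite{Neg}
conjectured that $W_P$ has only real zeros, and Stanley extended the
conjecture to arbitrary labellings of $P$; see~\cite{Bre,Sta89}.
Br\"and\'en~\cite{Bra1} and Stembridge~\cite{Ste} found counterexamples of
width two.  The weaker conjectures that the coefficients are log-concave, or
at least unimodal, have remained open.  Sinn and Sj\"oberg~\cite{SS} asked
whether all alcoved polytopes have unimodal $h^*$-vectors.
Ferroni~\cite{Fer} recently showed that a regular unimodular flag
triangulation, which every alcoved polytope has, does not force this.
Unimodality is known when the polynomial is palindromic for a structural
reason, as for graded and sign-graded posets~\cite{RW,Bra2} and Gorenstein
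alcoved polytopes~\cite{BR}.  Real-rootedness is known for series-parallel
posets~\cite{Wag}, straight shapes~\cite{Bre} and generalized snake
posets~\cite{BrJ}.  The work closest to ours is that of Alexandersson and
Jal~\cite{AJ}, who proved ultra log-concavity for naturally labelled posets
of width two; see also Rubey~\cite{Rub}.

Let $w$ be an affine permutation of period $n$, and let $P_w$ be the hull of
the fundamental alcove and the alcove of $w$.  From the inversions of $w$ we
construct lattice polytopes $X_i$ and $Y_i=X_i+[0,e_i]$ in $\R^n$, for
$i=1,\dots,n$.  We prove in Theorem~\ref{thm:main} that
\[
h^*(P_w;z)=\sum_{\sigma\le w}z^{\des(\sigma)}
=\sum_{|S|+|T|=n}z^{|T|}\,\MV(Y_S,X_T),
\]
where $S,T\subset\{1,\dots,n\}$ and $\MV$ denotes mixed volume.  In~\cite{LP2}
the volume of an alcoved polytope is written as a sum of numbers of lattice
points of other polytopes.  The formula above goes in the opposite
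direction, and so makes the inequalities of convex geometry available.  It
implies that the coefficients $h_k$ of $h^*(P_w;z)$ have no internal zeros
and satisfy
\[
\left(\frac{h_k}{\binom nk}\right)^2\ \ge\
\frac{h_{k-1}}{\binom n{k-1}}\cdot\frac{h_{k+1}}{\binom n{k+1}}.
\]

A poset has \emph{dimension at most two} if it is the intersection of two
total orders.  Taking for $w$ an ordinary permutation, we obtain the same
inequalities for $W_P$ whenever $P$ is a naturally labelled poset of
dimension at most two (Corollary~\ref{cor:dimtwo}).  This class contains all
posets of width two, all series-parallel posets, and all skew and shifted
shapes.  It contains Stembridge's counterexample, so the conclusion cannot be
improved to real-rootedness.

The proof applies a M\"obius transformation to a contour integral for the
Ehrhart series.  The same transformation shows that the polytope of unit
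flows on any acyclic graph has an ultra log-concave $h^*$-vector
(Theorem~\ref{thm:flow}), and that $W_{P,\omega}$ is log-concave for every
labelling $\omega$ of a strongly planar poset $P$
(Theorem~\ref{thm:planar}).  In particular, the number of standard Young
tableaux of a given skew shape with $k$ descents is log-concave in $k$.  As
far as we know, even unimodality is new in each of these three theorems.  We
do not settle the conjecture for arbitrary posets, and we treat only type
$A$.

Several ingredients come from earlier work.  The use of mixed volumes to
prove log-concavity for posets goes back to Stanley~\cite{Sta81}, and we rely
on the Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH}.  The residue
form of the Lidskii formula is due to Baldoni and Vergne~\cite{BV}; see
also~\cite{MM}.  Mixed volumes of flow polytopes were applied to Kostant's
partition function in~\cite{HMMS}.  The passage from planar posets to flows
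is an observation of Postnikov, developed in~\cite{MMS}.

\section{Notation}
Write $[n]=\{1,\dots,n\}$, and let $I(Q)$ be the number of lattice points in
a polytope $Q$.  The {\it $h^*$-polynomial\/} of a $d$-dimensional lattice
polytope $Q$ is defined by
\[
\sum_{t\ge0}I(tQ)\,z^t=\frac{h^*(Q;z)}{(1-z)^{d+1}}.
\]
A nonnegative sequence $c_0,\dots,c_N$ is {\it ultra log-concave of order
$N$\/} if it has no internal zeros and the sequence $c_k/\binom Nk$ is
log-concave.  Such a sequence is itself log-concave and unimodal.  We apply
these terms to a polynomial through its coefficients.

A {\it convex body\/} is a nonempty compact convex set.  The {\it mixed
volumes\/} of convex bodies $Q_1,\dots,Q_r\subset\R^N$ are defined by
\begin{equation}\label{eq:mixed}
\vol(a_1Q_1+\cdots+a_rQ_r)=\sum_{k_1+\cdots+k_r=N}
\frac{a_1^{k_1}\cdots a_r^{k_r}}{k_1!\cdots k_r!}\,
\MV(Q_1^{k_1},\dots,Q_r^{k_r}),
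\end{equation}
where $a_j\ge0$, the volume is Lebesgue measure, and $Q^k$ stands for $k$
copies of $Q$.  If $X$ is a list of bodies and $T$ is a set of indices, then
$X_T$ denotes the corresponding sublist.

\begin{lemma}\label{lem:ulc}
Let $X$ and $Y$ be finite lists of convex bodies in $\R^N$, with repetitions
allowed.  Then the sequence
\[
c_k=\sum_{|S|=N-k}\ \sum_{|T|=k}\MV(Y_S,X_T),\qquad k=0,\dots,N,
\]
is ultra log-concave of order $N$.
\end{lemma}

\begin{proof}
We use four facts from~\cite{BH}.  The volume polynomial of a list of convex
bodies is Lorentzian (Theorem~4.1).  The multi-affine part of a Lorentzian
polynomial is Lorentzian (Corollary~3.5).  Substituting linear forms with
nonnegative coefficients for the variables preserves the Lorentzian property
(Theorem~2.10).  Finally, $\sum_kc_kx^ky^{N-k}$ is Lorentzian if and only if
$(c_k)$ is ultra log-concave of order $N$ (Example~2.26).

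By~\eqref{eq:mixed}, the multi-affine part of
$\vol(\sum_ix_iX_i+\sum_iy_iY_i)$ is
\[
\sum_{|S|+|T|=N}\MV(Y_S,X_T)\prod_{i\in S}y_i\prod_{i\in T}x_i.
\]
Now set every $x_i$ equal to $x$ and every $y_i$ equal to $y$.
\end{proof}

\section{The hull of two alcoves}\label{sec:hull}
Let $n\ge2$.  We view a point of $\R^n/\R(1,\dots,1)$ as a function
$f:\Z\to\R$ with $f(i+n)=f(i)+1$, taken modulo constants.  The lattice points
are the integer-valued functions, and the hyperplanes of the arrangement are
$f(i)=f(j)$, for $i\not\equiv j \pmod n$.

An {\it affine permutation\/} is a bijection $w:\Z\to\Z$ with
$w(i+n)=w(i)+n$ and $w(1)+\cdots+w(n)=1+\cdots+n$.  The alcoves are the sets
\[
A_w=\{f\mid f(i)<f(j)\text{ whenever }w(i)<w(j)\},
\]
and the {\it fundamental alcove\/} $A_\circ$ corresponds to the identity.  An
{\it inversion\/} of $w$ is a pair $i<j$ with $w(i)>w(j)$.  The inversions
give the hyperplanes that separate $A_w$ from $A_\circ$.  In the {\it weak
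order}, $\sigma\le w$ means that every inversion of $\sigma$ is an inversion
of $w$.  A {\it descent\/} of $\sigma$ is an index $k\in[n]$ with
$\sigma^{-1}(k)>\sigma^{-1}(k+1)$.  The number $\des(\sigma)$ of descents is
the number of walls of $A_\sigma$ that separate it from $A_\circ$.

\begin{definition}
Let $w$ be an affine permutation.  Define a partial order on $\Z$ by letting
$i\prec j$ if $i<j$ and $w(i)<w(j)$.  The hull of $A_\circ$ and $A_w$ is
\[
P_w=\{f\mid f(i)\le f(j)\text{ whenever }i\prec j\}.
\]
\end{definition}

Thus $P_w$ is the intersection of all closed half-spaces of the arrangement
that contain both alcoves.  Its alcoves are the $A_\sigma$ with
$\sigma\le w$, which are those lying on shortest paths from $A_\circ$ to
$A_w$.  The affine Weyl group preserves the lattice and is transitive on
alcoves, so the hull of any two alcoves is lattice equivalent to some $P_w$.

The lattice points of $tP_w$ are the functions $f:\Z\to\Z$, modulo constants,
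that are order-preserving for $\prec$ and satisfy $f(i+n)=f(i)+t$.  The next
lemma is standard; see~\cite{BuJ} for all root systems.

\begin{lemma}\label{lem:descents}
We have $h^*(P_w;z)=\sum_{\sigma\le w}z^{\des(\sigma)}$.
\end{lemma}

\begin{proof}
Let $f$ be a lattice point of $tP_w$, where $t\ge1$.  Ordering the integers
$i$ lexicographically by $(f(i),i)$ determines an affine permutation
$\sigma\le w$.  The points $f$ that give a fixed $\sigma\le w$ are
parametrized by the gaps $f(\sigma^{-1}(k+1))-f(\sigma^{-1}(k))$, for
$k\in[n]$.  These are arbitrary nonnegative integers that sum to $t$ and are
positive at the descents of $\sigma$.  So $\sigma$ contributes
$z^{\des(\sigma)}/(1-z)^n$ to the Ehrhart series.  The constant term is also
correct, because only the identity has no descents.
\end{proof}

For a finite set $J\subset\Z$, let $\OO(J)\subset\R^n$ be the convex hull of
the vectors $\sum_{j\in J'}e_{j\bmod n}$, where $J'$ runs over the order
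ideals of $(J,\prec)$.  For $i\in[n]$ put
\begin{equation}\label{eq:XY}
\begin{aligned}
X_i&=\OO(\{j\in\Z\mid j<i,\ w(j)>w(i)\}),\\
Y_i&=\OO(\{j\in\Z\mid j\le i,\ w(j)\ge w(i)\}).
\end{aligned}
\end{equation}
These sets are finite since $w(j)-j$ is bounded.  The second set is obtained
from the first by adding the element $i$, which is incomparable with all the
others.  Hence $Y_i=X_i+[0,e_i]$.

\section{Networks and residues}
A {\it network\/} is a collection of integers $m_{ij}$, for
$0\le i<j\le r+1$.  We call $0$ the {\it source}, $r+1$ the {\it sink}, and
$1,\dots,r$ the {\it inner vertices}.  One should think of $m_{ij}$ as the
number of edges from $i$ to $j$, but negative values are allowed and will be
needed.  Put
\[
\ind(j)=\sum_{i<j}m_{ij},\quad \outd(j)=\sum_{k>j}m_{jk},\quad
N=\sum_{j=1}^r(\ind(j)-1),\quad D=\sum_{i<j}m_{ij}-r.
\]
We always assume that $\ind(j)\ge1$ for each inner vertex $j$.

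In the following two products, each factor is expanded in nonnegative powers
of $x_i/x_j$.  For $\ba\in\Z^r$, let $K(\ba)$ be the coefficient of
$x_1^{-a_1}\cdots x_r^{-a_r}$ in
\[
\prod_{0\le i<j\le r}(1-x_i/x_j)^{-m_{ij}},\qquad\text{where }x_0=1.
\]
For $\bb\in\Z^r$, let $F_\bb(z)$ be the coefficient of
$x_1^{-b_1}\cdots x_r^{-b_r}$ in
\[
\prod_{0\le i<j\le r+1}(1-x_i/x_j)^{-m_{ij}},\qquad
\text{where }x_0=z,\ x_{r+1}=1.
\]
Suppose the network is an actual graph.  Then $K(\ba)$ counts the nonnegative
integer flows that avoid the sink and have net inflow $a_j$ at each inner
vertex $j$.  The series $F_\bb(z)$ counts the nonnegative integer flows on
the whole graph with net inflow $b_j$ at each inner vertex $j$, according to
their {\it value}, which is the total flow leaving the source.

For a polynomial $\varphi(u_1,\dots,u_r)$ define
\[
\langle\varphi\rangle=\frac1{(2\pi\sqrt{-1})^r}\oint\cdots\oint
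\varphi(u)\prod_{0\le i<j\le r}(u_j-u_i)^{-m_{ij}}\,du_1\cdots du_r,
\qquad u_0=0.
\]
Here $u_j$ runs over a positively oriented circle $C_j$, the point $0$ lies
inside $C_1$, and $C_j$ lies inside $C_{j+1}$.  The integrand is singular
only where $u_i=u_j$, so the integral does not depend on the choice of such
circles.  Rescaling all the circles shows that
$\langle u_1^{k_1}\cdots u_r^{k_r}\rangle=0$ unless $k_1+\cdots+k_r=N$.

The next lemma is the Lidskii formula of~\cite{BV}.  Its proof does not need
the $m_{ij}$ to be nonnegative.

\begin{lemma}\label{lem:lidskii}
For $\ba\in\Z_{\ge0}^r$ we have
\[
K(\ba)=\sum_{k_1+\cdots+k_r=N}\langle u_1^{k_1}\cdots u_r^{k_r}\rangle
\prod_{j=1}^r\binom{a_j+\ind(j)-1}{k_j}.
\]
\end{lemma}

\begin{proof}
By Cauchy's formula, $(2\pi\sqrt{-1})^rK(\ba)$ is the integral of
\[
\prod_{j=1}^rx_j^{a_j+\ind(j)-1}\prod_{0\le i<j\le r}(x_j-x_i)^{-m_{ij}}
\,dx_1\cdots dx_r
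\]
over circles $1<|x_1|<\cdots<|x_r|$.  Substitute $x_j=1+u_j$ and expand by
the binomial theorem.
\end{proof}

The following identity is the key step.  It removes the denominator of the
series $F_\bb(z)$ without introducing any signs.

\begin{proposition}\label{prop:mobius}
Let $\bb\in\Z^r$, and suppose that the integers
\[
p_j=\ind(j)-1+b_j\qquad\text{and}\qquad q_j=\outd(j)-1-b_j
\]
are nonnegative for all $j\in[r]$.  Then
\[
(1-z)^D\,F_\bb(z)=
\Big\langle\prod_{j=1}^r(u_j+z)^{p_j}(u_j+1)^{q_j}\Big\rangle.
\]
\end{proposition}

\begin{proof}
Fix $0<z<1$.  By Cauchy's formula, $(2\pi\sqrt{-1})^rF_\bb(z)$ is the
integral of
\[
\prod_{j=1}^rx_j^{p_j}\prod_{0\le i<j\le r+1}(x_j-x_i)^{-m_{ij}}
\,dx_1\cdots dx_r
\]
over circles $z<|x_1|<\cdots<|x_r|<1$.  Make the substitution
\[
x_j=\frac{u_j+z}{u_j+1},\qquad\text{that is,}\qquad u_j=\frac{x_j-z}{1-x_j}.
\]
It sends $x_0=z$ to $u_0=0$ and $x_{r+1}=1$ to infinity.  It is conformal on
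the unit disc, so it takes our circles to nested positively oriented circles
around $0$.  For $0\le i<j\le r$ we have
\[
x_j-x_i=\frac{(1-z)(u_j-u_i)}{(u_i+1)(u_j+1)},\qquad
dx_j=\frac{(1-z)\,du_j}{(u_j+1)^2},
\]
and for $0\le i\le r$ we have $x_{r+1}-x_i=(1-z)/(u_i+1)$.

In the new integrand, the exponent of $1-z$ is $r-\sum m_{ij}=-D$.  For an
inner vertex $j$, the exponent of $u_j+z$ is $p_j$, and the exponent of
$u_j+1$ is
\[
-p_j+\ind(j)+\outd(j)-2=q_j.
\]
The remaining factor is $\prod_{0\le i<j\le r}(u_j-u_i)^{-m_{ij}}$, since
$u_0+1=1$.  As $p_j,q_j\ge0$, the integral has the form that defines
$\langle\,\cdot\,\rangle$.
\end{proof}

\begin{remark}
For $r=1$, $\bb=0$, $m_{01}=p+1$, $m_{12}=q+1$ and $m_{02}=0$, the
proposition reads
\[
(1-z)^{p+q+1}\sum_{t\ge0}\binom{t+p}p\binom{t+q}qz^t=
\sum_k\binom pk\binom qkz^k.
\]
This is a case of Euler's transformation of the hypergeometric series.
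\end{remark}

\section{Relation between Ehrhart series and mixed volumes}

\begin{definition}
A network is polytopal if there are polytopes $Q_1,\dots,Q_r\subset\R^N$
such that $K(\ba)=I(a_1Q_1+\cdots+a_rQ_r)$ for all $\ba\in\Z_{>0}^r$.
\end{definition}

\begin{theorem}\label{thm:network}
Consider a polytopal network, and let $\bb$, $p_j$, $q_j$ satisfy the
hypothesis of Proposition~\ref{prop:mobius}.  Let $Y$ be the list in which
each $Q_j$ occurs $p_j$ times, and let $X$ be the list in which each $Q_j$
occurs $q_j$ times.  Then
\[
(1-z)^D\,F_\bb(z)=z^{b_1+\cdots+b_r}\sum_{|S|+|T|=N}z^{|T|}\,\MV(Y_S,X_T).
\]
The sum on the right is ultra log-concave of order $N$.
\end{theorem}

\begin{proof}
Fix $\ba\in\Z_{>0}^r$.  Apply Lemma~\ref{lem:lidskii} to $s\ba$, divide by
$s^N$, and let the integer $s$ tend to infinity.  This gives
\[
\vol(a_1Q_1+\cdots+a_rQ_r)=\sum_{k_1+\cdots+k_r=N}
\frac{a_1^{k_1}\cdots a_r^{k_r}}{k_1!\cdots k_r!}\,
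\langle u_1^{k_1}\cdots u_r^{k_r}\rangle.
\]
This holds for all positive integer vectors $\ba$, so comparison
with~\eqref{eq:mixed} shows that
$\langle u_1^{k_1}\cdots u_r^{k_r}\rangle=\MV(Q_1^{k_1},\dots,Q_r^{k_r})$
whenever $k_1+\cdots+k_r=N$.

Now expand the product in Proposition~\ref{prop:mobius}.  Let $S$ be the set
of factors $u_j+z$ from which $u_j$ is chosen, and let $T$ be the set of
factors $u_j+1$ from which $u_j$ is chosen.  Only the terms with $|S|+|T|=N$
survive.  Since $\sum p_j=N+\sum b_j$, the exponent of $z$ in such a term is
$\sum p_j-|S|=\sum b_j+|T|$.  The last assertion is Lemma~\ref{lem:ulc}.
\end{proof}

\section{Flow polytopes}
Let $G$ be a directed graph on the vertices $0,\dots,r+1$, with at least one
edge and with multiple edges allowed.  Assume that each edge goes from a
smaller vertex to a larger one, and that each inner vertex has an incoming
edge and an outgoing edge.  We regard $G$ as a network.  The {\it flow
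polytope\/} $\FF_G$ is the set of nonnegative real flows of value $1$ that
are conserved at every inner vertex.  It is a lattice polytope of dimension
$D-1$, and its Ehrhart series is $F_0(z)$.

Let $H$ be obtained from $G$ by deleting the sink.  For $\ba\in\R_{\ge0}^r$,
let $\FF_H(\ba)$ be the polytope of nonnegative flows on $H$ with net inflow
$a_j$ at each inner vertex $j$.  Let $\FF_j$ be the convex hull of the paths
from the source to $j$.  Every flow on $H$ decomposes into paths starting at
the source, so
\begin{equation}\label{eq:minkowski}
\FF_H(\ba)=a_1\FF_1+\cdots+a_r\FF_r.
\end{equation}

\begin{lemma}\label{lem:graph}
The network $G$ is polytopal.
\end{lemma}

\begin{proof}
Choose one incoming edge at each inner vertex.  There are $N$ other edges in
$H$.  A flow with given integral net inflows is determined by its values on
these $N$ edges, and it is integral if these values are.  To see this, solve
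for the chosen edges at the vertices $r,r-1,\dots,1$ in turn.
By~\eqref{eq:minkowski}, we may take for $Q_j$ the projection of $\FF_j$ to
these $N$ coordinates.
\end{proof}

Theorem~\ref{thm:network} with $\bb=0$ now gives the following result.

\begin{theorem}\label{thm:flow}
For every graph $G$ as above, the polynomial $h^*(\FF_G;z)$ is ultra
log-concave of order $N$.
\end{theorem}

\section{The grid of an affine permutation}
A hull need not be a flow polytope.  We shall realize it as a projection of
one, and account for the fibres by means of negative multiplicities.

Fix an affine permutation $w$ and an integer $R\ge2+\max_i|w(i)-i|$.  A {\it
cell\/} is a point $(i,j)\in\Z^2$ whose {\it level\/} $i-j$ lies in
$[-R,R+2]$.  We draw it as the unit square centred at $(i,j)$.  Cells are
ordered componentwise.  The cover relations are the pairs of cells that share
a side.  We call the cells $(i,w(i))$ {\it marked\/} and the others {\it
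empty}.  The marked cells form a copy of the poset $(\Z,\prec)$.  All of this
is invariant under the translation $\tau$ by $(n,n)$.

Let $v(i,j)=(i+\frac12,j-\frac12)$, and give this point the level $i-j$.  It
is the southeast corner of the square centred at $(i,j)$.  Direct each side
shared by two cells to the east or to the south, so that it raises the level
by one.  Identify all corners of level less than $-R$ to a source, identify
all corners of level greater than $R$ to a sink, and take the quotient by
$\tau$.  The result is an acyclic graph $G$ with $2n(2R+2)$ edges and
$r=n(2R+1)$ inner vertices, which we number by increasing level.  Each inner
vertex has two incoming and two outgoing edges.  As before, $H$ denotes $G$
with the sink deleted.

An edge $e$ corresponds to a cover relation $e^-<e^+$ between cells.  The
{\it lower route\/} of a cell $c$ consists of the edges with $e^+=c$, and its
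{\it upper route\/} consists of the edges with $e^-=c$.  Each route is a
directed path in $G$, with one or two edges, from the northwest corner of $c$
to its southeast corner.  We call these vertices the {\it start\/} and the
{\it end\/} of $c$.  Modulo $\tau$, each inner vertex is the start of exactly
one cell and the end of exactly one cell.  Marked cells start and end at
inner vertices.

\begin{definition}
The network of $w$ has the same vertices as $G$.  Its multiplicity $m_{vv'}$
is the number of edges from $v$ to $v'$, minus the number of empty cells
modulo $\tau$ with start $v$ and end $v'$.
\end{definition}

For an inner vertex $v$ of this network,
\begin{equation}\label{eq:degrees}
\begin{aligned}
\ind(v)-1&=\begin{cases}1&\text{if $v$ is the end of a marked cell},\\
0&\text{otherwise},\end{cases}\\
\outd(v)-1&=\begin{cases}1&\text{if $v$ is the start of a marked cell},\\
0&\text{otherwise}.\end{cases}
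\end{aligned}
\end{equation}
Hence $N=n$.  There are $n(2R+2)$ empty cells modulo $\tau$, so $D=n$ as
well.

Call a nonnegative integer flow on $G$ {\it reduced\/} if it vanishes on at
least one edge of the lower route of every empty cell.  For a flow on $H$, we
impose this condition on the empty cells of level at most $R$, which are
those that end at inner vertices.  The lower routes of distinct cells are
disjoint.  So the functions from the edges of $G$ to $\Z_{\ge0}$ that satisfy
the vanishing conditions have the generating function
\[
\prod_e(1-y_e)^{-1}\prod_{c\text{ empty}}\Big(1-\prod_{e^+=c}y_e\Big),
\]
and similarly for $H$.  Substitute $y_e=x_v/x_{v'}$ for each edge $e$ from
$v$ to $v'$.  We find that, for the network of $w$, the series $F_0(z)$
counts the reduced conserved flows on $G$ by value, and $K(\ba)$ counts the
reduced flows on $H$ with net inflows $\ba$.

\begin{lemma}\label{lem:series}
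For the network of $w$ we have $F_0(z)=\sum_{t\ge0}I(tP_w)\,z^t$.
\end{lemma}

\begin{proof}
The Hasse diagram of the cells is a strip of the square grid.  Its unit
squares are centred at the corners of levels $-R,\dots,R$.  The sides of such
a square form two chains, which cross the two incoming and the two outgoing
edges at its centre.  So an integer function $g$ on the edges of $G$ is
conserved at the inner vertices if and only if
\begin{equation}\label{eq:potential}
g(e)=f(e^+)-f(e^-)
\end{equation}
for an integer function $f$ on the cells.  This $f$ is unique up to a
constant, and it is order-preserving if and only if $g\ge0$.  The difference
$f(c+\tau)-f(c)$ does not depend on $c$.  It equals the value $t$ of $g$,
because the edges leaving the source correspond to one period of the chain
formed by the cells of levels $-R$ and $-R+1$.  The flow is reduced if and
only if each empty cell covers a cell with the same value of $f$.

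The restriction of $f$ to the marked cells is a lattice point of $tP_w$.  We
claim that, for $t\ge1$, each lattice point of $tP_w$ has exactly one reduced
extension, namely
\[
f(c)=\max\{f(c')\mid c'\le c,\ c'\text{ marked}\}.
\]
The maximum exists because there are marked cells both below and above $c$.
This extension is order-preserving and satisfies $f(c+\tau)=f(c)+t$.  It is
reduced, because it is constant on a saturated chain from a maximizing cell
$c'$ to $c$.

Conversely, take any reduced extension.  Starting from an empty cell, keep
passing to a covered cell with the same value.  If we never reached a marked
cell, we would meet two cells that differ by a nonzero multiple of $\tau$,
and their values would differ.  So we do reach a marked cell, and the
extension is the one displayed.  For $t=0$, both sides count a single object.
\end{proof}

\begin{lemma}\label{lem:polytopal}
The network of $w$ is polytopal, with
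\[
Q_{v(i,j)}=\OO(\{k\in\Z\mid k\le i,\ w(k)\ge j\}).
\]
\end{lemma}

\begin{proof}
We first choose coordinates for flows on $H$.  Let $\mathcal C$ be the set of
cells of level at most $R$, modulo $\tau$.  For $c\in\mathcal C$, let
$\partial c$ be the upper route of $c$ minus its lower route.  The horizontal
edges of $H$ form a spanning tree.  The remaining edges are the east sides of
the cells in $\mathcal C$.  The vector $\partial c$ contains the east side of
$c$ with coefficient $1$, and any other vertical edge in it is the east side
of a cell of smaller level.  So the $\partial c$ form a $\Z$-basis of the
cycle lattice of $H$.

Let $g_v$ be the horizontal path from the source to $v$.  Fix
$\ba\in\Z_{>0}^r$, and put $g_0=\sum_va_vg_v$.  Each flow on $H$ with net
inflows $\ba$ can be written uniquely as
$g=g_0+\sum_{c\in\mathcal C}\phi(c)\,\partial c$, and $g$ is integral if and
only if $\phi$ is.  Setting $\phi=0$ on the cells of level $R+1$, we have
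\begin{equation}\label{eq:phi}
g(e)=g_0(e)+\phi(e^-)-\phi(e^+).
\end{equation}
Let $\pi(g)\in\R^n$ be the restriction of $\phi$ to the marked cells.

Next we compute the image of $\pi$.  Lifted to the plane, the paths from the
source to $v=v(i,j)$ correspond to the order ideals of the set of cells
$(k,l)$ with $k\le i$ and $l\ge j$.  The ideal consists of the cells that lie
below the path, and the path equals $g_v$ plus the sum of $\partial c$ over
the ideal.  The intersections of these ideals with the marked cells are
exactly the order ideals of $\{k\mid k\le i,\ w(k)\ge j\}$.
By~\eqref{eq:minkowski}, therefore,
\[
\pi(\FF_H(\ba))=\sum_va_vQ_v.
\]
It remains to show that the fibre of $\pi$ over each lattice point of this
polytope contains exactly one reduced flow.

Such a fibre is nonempty and compact.  By~\eqref{eq:phi}, it is defined by
fixing some coordinates of $\phi$ at integer values and imposing integer
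upper bounds on differences of coordinates.  So it is closed under
componentwise maximum and under rounding all coordinates up.  Hence it has a
greatest element $\phi^*$, and $\phi^*$ is integral.  The corresponding flow
$g^*$ is reduced, since otherwise $g^*+\partial c$ would be nonnegative for
some empty cell $c$.

Let $g$, with coordinates $\phi$, be a reduced flow in the same fibre, and
suppose that $\delta=\phi^*-\phi\ge0$ is not zero.  Let $\mathcal M$ be the
set of cells where $\delta$ is largest.  These cells are empty and have level
at most $R$.  If $c\in\mathcal M$, then $g(e)=0$ for some edge $e$ with
$e^+=c$.  Then
\[
0\le g^*(e)=\delta(e^-)-\delta(c),
\]
so $e^-\in\mathcal M$.  Repeating this step, we obtain a saturated chain from
some cell $c$ down to $c-s\tau$, with $s\ge1$, all of whose edges lie in $H$
and carry no flow in $g$.

On the other hand, $g$ has positive net inflow at the vertices of level $R$.
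So there is a path from the source to such a vertex along which $g$ is
positive.  Extend it by one edge to the sink, to get a conserved flow of
value $1$ on $G$.  By~\eqref{eq:potential}, the sum of this flow over the
edges of our chain is $s$.  The path therefore uses an edge of the chain.
That edge lies in $H$, so $g$ is positive on it, which is a contradiction.
\end{proof}

\section{Log-concavity for hulls}

\begin{theorem}\label{thm:main}
Let $w$ be an affine permutation of period $n$, and let $X_i$ and $Y_i$ be
the polytopes~\eqref{eq:XY}.  Then
\[
h^*(P_w;z)=\sum_{\sigma\le w}z^{\des(\sigma)}
=\sum_{\substack{S,T\subset[n]\\|S|+|T|=n}}z^{|T|}\,\MV(Y_S,X_T).
\]
This polynomial is ultra log-concave of order $n$.  In particular, the hull
of any two alcoves of type $A$ has a log-concave and unimodal $h^*$-vector.
\end{theorem}

\begin{proof}
The first equality is Lemma~\ref{lem:descents}.  The polytope $P_w$ has
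dimension $n-1$, and the network of $w$ has $D=n$.  So
$h^*(P_w;z)=(1-z)^DF_0(z)$ by Lemma~\ref{lem:series}.  By
Lemma~\ref{lem:polytopal} and~\eqref{eq:degrees}, we may apply
Theorem~\ref{thm:network} with $\bb=0$ and $N=n$.  The list $Y$ then consists
of the polytopes $Q_v$ at the ends $v=v(i,w(i))$ of the marked cells.  The
list $X$ consists of the polytopes $Q_v$ at their starts $v=v(i-1,w(i)+1)$.
By Lemma~\ref{lem:polytopal}, these are the polytopes $Y_i$ and $X_i$.
\end{proof}

Let $P$ be a finite poset with a labelling $\omega:P\to[|P|]$, that is, a
bijection.  A linear extension of $P$ gives a word in the labels.  Let
$W_{P,\omega}(z)$ be the generating function of these words by number of
descents.  If $\omega$ is order-preserving, or {\it natural}, then
$W_{P,\omega}$ is the $h^*$-polynomial of the order polytope of
$P$~\cite{Sta86}.  It is then independent of $\omega$, and we denote it by
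$W_P$.

\begin{corollary}\label{cor:dimtwo}
If $P$ is a poset of dimension at most two with $n$ elements, then $W_P(z)$
is ultra log-concave of order $n$.
\end{corollary}

\begin{proof}
We may assume that $n\ge2$ and that $P=([n],\prec)$ for some $w\in S_n$.
Regard $w$ as an affine permutation.  Every $\sigma\le w$ also lies in $S_n$,
and the words $\sigma^{-1}(1)\cdots\sigma^{-1}(n)$ for $\sigma\le w$ are the
linear extensions of $P$; compare~\cite{BW}.  The index $n$ is never a
descent of such a $\sigma$.  Thus $W_P(z)=h^*(P_w;z)$.
\end{proof}

\section{Labelled planar posets}
Let $\hat P$ be obtained from $P$ by adjoining a least element $\hat0$ and a
greatest element $\hat1$.  The poset $P$ is {\it strongly planar\/} if the
Hasse diagram of $\hat P$ can be drawn in the plane with all edges going
upward and with no crossings.  For such posets we can treat all labellings,
as in Stanley's form of the conjecture.

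\begin{theorem}\label{thm:planar}
Let $P$ be a strongly planar poset with an arbitrary labelling $\omega$.
Then $W_{P,\omega}(z)$ is log-concave and has no internal zeros.
\end{theorem}

\begin{proof}
Put $\omega(\hat0)=0$ and $\omega(\hat1)=|P|+1$.  For a cover relation $e$ of
$\hat P$, written $e^-<e^+$, let $s(e)=1$ if $\omega(e^-)>\omega(e^+)$, and
let $s(e)=0$ otherwise.  Let $E(t)$ be the number of functions
$f:\hat P\to\Z$ with $f(\hat0)=0$, $f(\hat1)=t$ and $f(e^+)-f(e^-)\ge s(e)$
for all $e$.  By the theory of $(P,\omega)$-partitions
\cite[Section~3.15]{EC1},
\[
\sum_{t\ge0}E(t)\,z^t=\frac{W_{P,\omega}(z)}{(1-z)^{|P|+1}}.
\]

Fix a drawing of $\hat P$.  Each bounded face lies between a left chain and a
right chain with the same endpoints.  Let $G$ be the dual graph, with its
edges directed from left to right and with the unbounded face split into a
source on the left and a sink on the right.  This graph is acyclic;
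see~\cite{MMS}.  The edges entering a bounded face $j$ cross its left chain,
and the edges leaving it cross its right chain.  Euler's formula gives
$D=|P|+1$.

Let $l_j$ and $l'_j$ be the sums of $s$ along the left and right chains of
$j$.  Let $s_0$ be the sum of $s$ along the left boundary of the drawing.
The rule $g(e)=f(e^+)-f(e^-)-s(e)$ gives a bijection between the functions
counted by $E(t)$ and the nonnegative integer flows on $G$ that have value
$t-s_0$ and net inflow $b_j=l'_j-l_j$ at each bounded face $j$.  Hence
\[
W_{P,\omega}(z)=z^{s_0}(1-z)^DF_\bb(z).
\]

We check the hypothesis of Proposition~\ref{prop:mobius}.  We have
$p_j=(\ind(j)-l_j)+l'_j-1$.  This is negative only if $\omega$ decreases at
every step of the left chain of $j$ and increases at every step of the right
chain.  That is impossible, since the two chains have the same endpoints.
By symmetry, $q_j\ge0$.  The claim now follows from Lemma~\ref{lem:graph} and
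Theorem~\ref{thm:network}.
\end{proof}

\begin{corollary}
For every skew shape, the number of standard Young tableaux with $k$ descents
is a log-concave and unimodal function of $k$.
\end{corollary}

\begin{proof}
The poset of boxes is strongly planar.  Label the boxes row by row, from the
bottom row to the top row and from left to right within each row.  Standard
tableaux are the linear extensions of this poset.  The label of the box
containing $i$ exceeds the label of the box containing $i+1$ exactly when
$i+1$ is in a lower row than $i$.
\end{proof}

\section{Examples}

\begin{example}
Let $w$ be the longest element of $S_n$.  Then $P_w$ is the union of the $n!$
alcoves around a vertex, the polytope used in~\cite{LP2} to prove Weyl's
formula for the order of the Weyl group.  Here $X_i=[0,1]^{i-1}$ and
$Y_i=[0,1]^i$.  Mixed volumes of coordinate cubes are permanents, and
Theorem~\ref{thm:main} writes the Eulerian numbers as sums of rook numbers of
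Ferrers boards.  The fundamental parallelepiped of~\cite{LP2} is also a hull,
namely that of its first and last hypersimplices.
\end{example}

\begin{example}
Let $n=3$ and $(w(1),w(2),w(3))=(4,2,0)$.  Then $X_1$ is a point,
$X_2=Y_1=[0,e_1]$, and $Y_2$ is the unit square.  The polytope $X_3$ comes
from the set $\{-2,1,2\}$, in which $-2\prec1$ and $-2\prec2$.  It is the
trapezoid with vertices $0$, $2e_1$, $2e_1+e_2$ and $e_1+e_2$.  Only $Y_3$
has positive width in the direction $e_3$, so every nonzero term contains it,
and we are left with mixed areas.  These are
\begin{align*}
h_0&=\MV(Y_1,Y_2)=1,\\
h_1&=\MV(Y_1,X_2)+\MV(Y_1,X_3)+\MV(Y_2,X_2)+\MV(Y_2,X_3)=0+1+1+3,\\
h_2&=\MV(X_2,X_3)=1.
\end{align*}
Indeed, $P_w$ is a hexagon of six alcoves with one more alcove attached, and
its $h^*$-polynomial is $1+5z+z^2$.
\end{example}

\begin{remark}
The polytopes $X_i$ and $Y_i$ can be defined for any naturally labelled
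poset, using the elements $j<i$ that are incomparable with $i$.  The formula
of Theorem~\ref{thm:main} does not hold in this generality.  For the poset on
$[3]$ whose only relation is $1\prec3$, it would give $1+3z+z^2$ in place of
$1+2z$.  The proof needs a labelling that is one of two total orders with
intersection $P$, so posets of higher dimension require a further idea.
\end{remark}

\begin{question}
Is the $h^*$-vector of the hull of two alcoves log-concave for the other root
systems?  In type $A$, does Theorem~\ref{thm:flow} extend to flows with
several sources and sinks?  Such an extension would include the
hypersimplices.
\end{question}

\begin{thebibliography}{HMMS}

\bibitem[AJ]{AJ} P.~Alexandersson and A.~Jal, Rook matroids and
log-concavity of $P$-Eulerian polynomials, arXiv:2410.00127.

\bibitem[BV]{BV} W.~Baldoni and M.~Vergne, Kostant partitions functions and
flow polytopes, \emph{Transform. Groups} \textbf{13} (2008), 447--469.

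\bibitem[BW]{BW} A.~Bj\"orner and M.~Wachs, Permutation statistics and linear
extensions of posets, \emph{J. Combin. Theory Ser. A} \textbf{58} (1991),
85--114.

\bibitem[Bra1]{Bra1} P.~Br\"and\'en, Counterexamples to the Neggers--Stanley
conjecture, \emph{Electron. Res. Announc. Amer. Math. Soc.} \textbf{10}
(2004), 155--158.

\bibitem[Bra2]{Bra2} P.~Br\"and\'en, Sign-graded posets, unimodality of
$W$-polynomials and the Charney--Davis conjecture, \emph{Electron. J.
Combin.} \textbf{11}(2) (2004), R9.

\bibitem[BH]{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials,
\emph{Ann. of Math.} \textbf{192} (2020), 821--891.

\bibitem[BrJ]{BrJ} B.~Braun and A.~Jal, Order polytopes of generalized snake
posets are $h^*$-real-rooted, arXiv:2607.00922.

\bibitem[Bre]{Bre} F.~Brenti, Unimodal, log-concave and P\'olya frequency
sequences in combinatorics, \emph{Mem. Amer. Math. Soc.} \textbf{81} (1989),
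no.~413.

\bibitem[BR]{BR} W.~Bruns and T.~R\"omer, $h$-vectors of Gorenstein
polytopes, \emph{J. Combin. Theory Ser. A} \textbf{114} (2007), 65--76.

\bibitem[BuJ]{BuJ} E.~Bullock and Y.~Jiang, The Ehrhart series of alcoved
polytopes, arXiv:2412.02787.

\bibitem[Fer]{Fer} L.~Ferroni, Unimodality shenanigans in Ehrhart theory,
arXiv:2609.10513.

\bibitem[HMMS]{HMMS} J.~Huh, J.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier,
Logarithmic concavity of Schur and related polynomials, \emph{Trans. Amer.
Math. Soc.} \textbf{375} (2022), 4411--4427.

\bibitem[LP1]{LP1} T.~Lam and A.~Postnikov, Alcoved polytopes I,
\emph{Discrete Comput. Geom.} \textbf{38} (2007), 453--478.

\bibitem[LP2]{LP2} T.~Lam and A.~Postnikov, Alcoved polytopes II,
arXiv:1202.4015.

\bibitem[MM]{MM} K.~M\'esz\'aros and A.~Morales, Volumes and Ehrhart
polynomials of flow polytopes, \emph{Math. Z.} \textbf{293} (2019),
1369--1401.

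\bibitem[MMS]{MMS} K.~M\'esz\'aros, A.~Morales and J.~Striker, On flow
polytopes, order polytopes, and certain faces of the alternating sign matrix
polytope, \emph{Discrete Comput. Geom.} \textbf{62} (2019), 128--163.

\bibitem[Neg]{Neg} J.~Neggers, Representations of finite partially ordered
sets, \emph{J. Combin. Inform. System Sci.} \textbf{3} (1978), 113--133.

\bibitem[RW]{RW} V.~Reiner and V.~Welker, On the Charney--Davis and
Neggers--Stanley conjectures, \emph{J. Combin. Theory Ser. A} \textbf{109}
(2005), 247--280.

\bibitem[Rub]{Rub} M.~Rubey, The $h$-vector of a ladder determinantal ring
cogenerated by $2\times2$ minors is log-concave, \emph{J. Algebra}
\textbf{292} (2005), 303--323.

\bibitem[SS]{SS} R.~Sinn and H.~Sj\"oberg, Do alcoved lattice polytopes have
unimodal $h^*$-vector?, arXiv:2104.15080.

\bibitem[Sta81]{Sta81} R.~Stanley, Two combinatorial applications of the
Aleksandrov--Fenchel inequalities, \emph{J. Combin. Theory Ser. A}
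\textbf{31} (1981), 56--65.

\bibitem[Sta86]{Sta86} R.~Stanley, Two poset polytopes, \emph{Discrete
Comput. Geom.} \textbf{1} (1986), 9--23.

\bibitem[Sta89]{Sta89} R.~Stanley, Log-concave and unimodal sequences in
algebra, combinatorics, and geometry, \emph{Ann. New York Acad. Sci.}
\textbf{576} (1989), 500--535.

\bibitem[EC1]{EC1} R.~Stanley, \emph{Enumerative Combinatorics}, Volume~1,
second edition, Cambridge University Press, 2012.

\bibitem[Ste]{Ste} J.~Stembridge, Counterexamples to the poset conjectures of
Neggers, Stanley, and Stembridge, \emph{Trans. Amer. Math. Soc.}
\textbf{359} (2007), 1115--1128.

\bibitem[Wag]{Wag} D.~Wagner, Enumeration of functions from posets to chains,
\emph{European J. Combin.} \textbf{13} (1992), 313--324.

\end{thebibliography}

\end{document}
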